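# Cancellation-Free Closed Schwinger-Dyson Equations in $\phi^4$-Theory: Generation of Four-Particle Irreducible Feynman Diagrams and Obstruction at Higher Irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed set of Schwinger-Dyson equations with positive coefficients for the four-particle irreducible (primitive) diagrams of $\phi^4$-theory. Its recursive solution yields all these diagrams with their weights, and nothing has to be cancelled or discarded. We also prove that no higher level can be reached in this way: a finite system of this kind for the $k$-particle irreducible diagrams exists if and only if $k\le5$.

## I. Introduction

The hierarchy of Schwinger-Dyson equations can be closed by treating Feynman diagrams as functionals of their lines and vertices [1,2]. Pelster and Glaum [3] obtained such a closure for the connected and the one-particle irreducible diagrams of $\phi^4$-theory. Their equations contain no subtractions, so that iterating them never produces an unwanted diagram. Closed equations are also known for skeleton diagrams, which have no line corrections [4,5]. Borinsky has recently used a positive recursion for one-particle irreducible diagrams to sample high loop orders [6].

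The next level consists of the four-particle irreducible, or primitive, diagrams, which have no vertex corrections either. They form the fully irreducible vertex of parquet theory and the corresponding effective action [7], and they give the scheme-independent part of the $\beta$-function [8]. Asymptotically they are only a fraction $e^{-15/4}$ of the one-particle irreducible diagrams [9,10]. They are usually selected from a larger list, or counted by subtraction and series inversion [9–11]. Ref. [12] points out the lack of equations for the fully irreducible vertex. Graph theory offers recursive constructions of highly connected regular graphs, due to Wormald in the cubic case [13] and recently to Das, Fosberry, Mercer, and Panzer for even degrees [14]. To our knowledge, none of these works gives closed, subtraction-free equations for the primitive $\phi^4$-diagrams with their weights, or determines how far such a closure extends.

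The present paper settles both questions. Section II fixes the notation. In Section III we derive the closed equations (7), (8), (10), (11), and (13) for the primitive diagrams and convert them into graphical recursion relations. In Section IV we prove that no finite positive system generates the $k$-particle irreducible diagrams for any $k\ge6$. This holds for any finite number of auxiliary functions and for functional derivatives of any order. In fact, a system which produces only such diagrams must miss almost all of them.

## II. Scalar $\phi^4$-Theory

We consider the symmetric phase of the theory with energy
$$
E[\phi]=\frac12\int_{12}G^{-1}_{12}\phi_1\phi_2-\frac1{24}\int_{1234}U_{1234}\,\phi_1\phi_2\phi_3\phi_4 . \tag{1}
$$
An index comprises a position and a field component. The line $G$ and the vertex $U$, which is $-V$ in Ref. [3], are arbitrary symmetric kernels, so the O($N$)-model is included. All functions below are formal sums of diagrams.

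A repeated *letter* denotes two indices joined by a line:
$$
A_{\dots a}B_{a\dots}\equiv\int_{aa'}A_{\dots a}\,G_{aa'}\,B_{a'\dots}\,. \tag{2}
$$
The derivatives $\delta/\delta G$ and $\delta/\delta U$ remove a line or a vertex in all possible ways. They are symmetrized in their indices, with factors $1/2$ and $1/24$.

### A. Diagrams and Weights

A diagram of order $p$ has $p$ vertices with four half-lines each. A half-line either belongs to a line or is a labelled, amputated leg. The weight of a diagram is $1/|\mathrm{Aut}|$, where automorphisms fix the legs. The *functional of a class* of diagrams is their weighted sum. Equivalently, we number the vertices and the half-lines at each vertex, and give each numbered diagram the factor $1/(p!\,24^p)$. This leads to three rules.

**(W1)** $2\,\delta F/\delta G_{56}$ is the functional of the diagrams of $F$ with one marked oriented line, which is cut into legs $5,6$. Indeed, the derivative lists each line of a numbered diagram once in each orientation.

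**(W2)** Let $A$ and $B$ be symmetric in $j$ legs. Then $A_{\dots a_1\dots a_j}B_{a_1\dots a_j\dots}/j!$ is the functional of the glued diagrams with their division into two parts marked. Distributing the vertex numbers over the parts gives a binomial coefficient, which converts the factorials. The $j!$ labellings of the connecting lines give the same numbered diagram.

**(W3)** Let $A$ be symmetric in four legs. Then $\int_{1234}A_{1234}\,\delta F/\delta U_{1234}$ is the functional of the diagrams in which one vertex of $F$ is replaced by a marked diagram of $A$. At order $q$ of $F$ we may take the removed vertex to be the last one, at the cost of a factor $q$. This leaves the factor belonging to order $q-1$ times $1/4!$, and the count of (W2) applies.

A marking can be forgotten whenever the diagram itself determines it.

### B. Irreducibility

The *completion* of a four-point diagram is the vacuum diagram obtained by joining its legs to one new vertex. A connected vacuum diagram is *$k$-particle irreducible* ($k$PI) if no cut of at most $k$ lines separates it into two parts which both contain a cycle. A four-point diagram is $k$PI if its completion is.

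For a nonempty set $S$ of vertices, let $d(S)$ count its legs and the lines leaving it. If $e(S)$ lines lie inside $S$, then
$$
d(S)=4|S|-2e(S). \tag{3}
$$
All cuts are therefore even. We use the following terms for four-point diagrams:

- A *skeleton diagram* has $d(S)\ge4$ for all $S$.
- An *insertion* is a set with $|S|\ge2$ and $d(S)=4$. It is *proper* if it is not the whole diagram.
- A *primitive diagram* is a skeleton diagram of order $p\ge3$ without proper insertions.

By (3), insertions and sets with $d(S)\le2$ contain cycles. Hence the $k$PI four-point diagrams are the skeleton diagrams for $k=2,3$. For $k=4,5$ they are the vertex, the three one-loop diagrams, and the primitive diagrams.

The skeleton level is covered by earlier work [3,4]. In the equation of Ref. [3] for the one-particle irreducible four-point function, one changes the variable from the free to the full propagator $\mathbf G$ by means of
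$$
-2\,\frac{\delta\mathbf G_{12}}{\delta G^{-1}_{34}}=\mathbf G^{\rm c}_{1234}+\mathbf G_{13}\mathbf G_{24}+\mathbf G_{14}\mathbf G_{23}. \tag{4}
$$
After renaming $\mathbf G$ as $G$, the functional $\Gamma$ of the skeleton diagrams obeys
$$
\begin{aligned}
\Gamma_{1234}={}&U_{1234}+\frac13U_{1abc}\frac{\delta\Gamma_{a234}}{\delta G_{bc}}+\frac16U_{1abc}\Gamma_{bcde}\frac{\delta\Gamma_{a234}}{\delta G_{de}}\\
&+\Big[\frac12U_{12ab}\Gamma_{ab34}+\frac16U_{1abc}\Gamma_{2abd}\Gamma_{cd34}+(2\leftrightarrow3)+(2\leftrightarrow4)\Big].
\end{aligned} \tag{5}
$$

### C. Decomposition of Skeleton Diagrams

We need four facts about a skeleton diagram $H$ of order at least two. They belong to the classical parquet decomposition [7] and to the theory of minimum cuts [15]. We include their short proofs.

**(a) Overlaps.** Two sets *overlap* if they intersect and neither contains the other. Let $S,T$ overlap, with $d(S)=d(T)=4$, and let $O$ be the complement of $S\cup T$ in the completion. Writing $e(\cdot,\cdot)$ for the number of lines between two sets, we have
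$$
\begin{aligned}
d(S)+d(T)&=d(S\cap T)+d(S\cup T)+2e(S\setminus T,\,T\setminus S)\\
&=d(S\setminus T)+d(T\setminus S)+2e(S\cap T,\,O).
\end{aligned} \tag{6}
$$
Each $d$ on the right is at least four. So each equals four, and both $e$-terms vanish. Thus $S\cap T$ carries no leg. It is joined by two lines to each of $S\setminus T$ and $T\setminus S$, and these two sets are not joined to each other.

**(b) Reducible diagrams.** A *splitting* in the channel $(12|34)$ divides the vertices into two sides which are joined by exactly two lines and carry the legs $1,2$ and $3,4$, respectively. If one exists, $H$ is *reducible* in that channel.

Let $L,L'$ be the sides carrying leg $1$ in any two splittings. Their intersection carries a leg, so they are nested by (a). They therefore carry the same legs, and $H$ is reducible in at most one channel.

If $L\subsetneq L'$ and $s$ lines run from $L$ to the other side of $L'$, then $d(L'\setminus L)=4-2s$, so $s=0$. The splittings thus cut $H$ into a chain of blocks, with two lines between consecutive blocks. A splitting of a block along the chain is the same as a further splitting of $H$. Hence a reducible diagram is in exactly one way a chain of blocks which are irreducible along the chain.

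**(c) Irreducible diagrams.** Let $H$ be irreducible in all three channels. If two maximal proper insertions overlapped, their union would be an insertion by (a), and hence all of $H$. Then (a) would give a splitting. So the maximal proper insertions are disjoint.

Shrinking each of them to a vertex gives a skeleton diagram without proper insertions. It has more than two vertices, since $H$ is irreducible. It is therefore primitive.

**(d) Substitution.** Let $H$ arise from a skeleton diagram $H_0$ by replacing a vertex $t$ with a skeleton diagram $A$. Then $H$ is a skeleton diagram. This is clear for sets disjoint from $A$, and any other set has $d(S)\ge d(S\cap A)+d(S\cup A)-d(A)\ge4$.

Suppose that an insertion $S$ overlaps $A$. By (a), $S\setminus A$ has $d=4$ and is joined to $t$ in $H_0$ by exactly two lines. Moreover, $A$ is reducible in the channel which pairs these two lines.

This cannot happen if $H_0$ is primitive. The insertion $(S\setminus A)\cup\{t\}$ would be all of $H_0$, and $S\setminus A$ would be a proper insertion. So for primitive $H_0$ all proper insertions of $H$ lie in $A$. In this case $H$ is irreducible in all channels. Otherwise each side of a splitting would be a single vertex or lie in $A$, leaving $H_0$ with at most two vertices.

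## III. Four-Particle Irreducible Feynman Diagrams

Our aim is the functional $P_{1234}$ of the primitive diagrams. Subsection A derives closed equations for it, Subsection B solves them recursively, and Subsection C turns to vacuum diagrams.

### A. Closed Set of Schwinger-Dyson Equations

We remove the vertex at leg $1$ and join two of the three loose ends. This is the splitting-off operation of graph theory [16], called a transition in Ref. [14]. The result need not be primitive. However, all its insertions contain the new line, and diagrams with this property obey positive equations of their own.

#### 1. Auxiliary Functions

In a primitive diagram the vertex at leg $1$ carries no other leg, since the remaining vertices would otherwise have $d\le4$. By (W2),
$$
\boxed{P_{1234}=\frac16\,U_{1abc}\,X_{abc,234}\,.} \tag{7}
$$
Here $X$ is the functional of the six-point diagrams which become primitive when a new vertex is attached to their first three legs. It is symmetric in each triple of indices.

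A *marked diagram* is a skeleton diagram with an oriented line $f$ such that *every insertion contains both ends of $f$*. We cut $f$ into legs $5,6$ and denote the functional of the marked diagrams by $Y^{56}_{1234}$. It is symmetric in its lower indices. Let $R^{56}_{12,34}$ and $Z^{56}_{12,34}$ be its parts which are reducible and irreducible, respectively, in the channel $(12|34)$, with $f$ counted as a line. Then
$$
\boxed{Y^{56}_{1234}=Z^{56}_{12,34}+R^{56}_{12,34}\,.} \tag{8}
$$
Finally, we introduce the operation
$$
\mathcal D^{56}=2\,\frac{\delta}{\delta G_{56}}+\int_{1'2'3'4'}Y^{56}_{1'2'3'4'}\,\frac{\delta}{\delta U_{1'2'3'4'}}\,, \tag{9}
$$
which either marks a line or replaces a vertex with a marked diagram.

#### 2. Four-Point Functions with a Marked Line

Consider first a marked diagram which is irreducible in all channels. Its maximal proper insertions are disjoint by (c), and each contains $f$. So there is at most one. If there is none, the diagram is primitive. Otherwise it is a primitive diagram with one vertex replaced by a marked diagram $A$.

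Conversely, any line of a primitive diagram may be marked. By (d), any such replacement also gives a marked diagram which is irreducible in all channels, and $A$ is its unique maximal proper insertion. By (W1) and (W3), the functional of this class is $\mathcal D^{56}P$. Since the three channels exclude each other by (b), we obtain
$$
\boxed{Z^{56}_{12,34}=\mathcal D^{56}P_{1234}+R^{56}_{13,24}+R^{56}_{14,23}\,.} \tag{10}
$$

Next consider a marked diagram which is reducible in $(12|34)$, written as a chain according to (b). If $f$ joins two blocks, neither side of that splitting contains both its ends. Both sides are then single vertices, and we have the one-loop diagram.

Otherwise $f$ lies in one block $A$, which is a diagram of $Z$. A nonempty part of the chain on either side of $A$ has $d=4$ and does not contain $f$, so it is a single vertex. The chain is therefore $xA$, $Ay$, or $xAy$, with single vertices $x,y$.

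Conversely, take any $A$ from $Z$ and form one of these chains. We apply (d), with $H_0$ a chain of two or three vertices. An insertion overlapping $A$ would make $A$ reducible along the chain, which is excluded. No insertion is disjoint from $A$, because $d(\{x,y\})=8$. Every insertion thus lies in $A$ or contains $A$, so the chain is a marked diagram. By (b) it determines $A$. Rule (W2) now gives
$$
\boxed{\begin{aligned}
R^{56}_{12,34}={}&U_{125a}U_{a634}+U_{126a}U_{a534}+\frac12U_{12ab}Z^{56}_{ab,34}\\
&+\frac12Z^{56}_{12,ab}U_{ab34}+\frac14U_{12ab}Z^{56}_{ab,cd}U_{cd34}\,.
\end{aligned}} \tag{11}
$$

#### 3. Six-Point Function

It remains to find an equation for $X$. Let $J$ be any six-point diagram. Form $H^+$ by attaching a new vertex $v$ to its legs $1,5,6$. Form $H$ by joining the legs $5,6$ of $J$ into a line $f$.

For a set $S$ of vertices of $J$ which carries $j(S)$ of the legs $1,5,6$, we have
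$$
d_{H^+}(S)=d_J(S),\qquad d_{H^+}(S\cup\{v\})=d_J(S)+4-2j(S). \tag{12}
$$
Thus $H^+$ is primitive exactly if both of the following hold:

1. $d_J(S)=4$ for single vertices, and $d_J(S)\ge6$ for $|S|\ge2$.
2. $d_J(S)\ge2+2j(S)$ for all nonempty proper subsets $S$.

Given the first condition, the second is automatic for $j\le1$, and for $j=2$ with $|S|\ge2$. It therefore says that the legs $1,5,6$ lie on distinct vertices, and that $d_J(S)\ge8$ for each proper subset carrying all three.

Now $d_H(S)=d_J(S)-2$ if $S$ contains both ends of $f$, and $d_H(S)=d_J(S)$ otherwise. Let $u$ be the vertex at leg $1$. The conditions translate into the following criterion:

*$J$ belongs to $X_{156,234}$ if and only if $H$ is a marked diagram in which $u$ is neither an end of $f$ nor contained in a proper insertion.*

We apply this criterion to the classes of marked diagrams found above.

- For a diagram of $\mathcal D^{56}P$, the marked line must not end at $u$, and the replaced vertex must not be the one at leg $1$. By (d) these requirements also suffice. They say that $\mathcal D^{56}$ acts only on the factor $X$ in (7).
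- The one-loop diagram is excluded, since $u$ is an end of $f$.
- With leg $1$ on the left, the chains $Ay$ and $xAy$ are excluded, since $u$ lies in the proper insertion $A$ or $xA$.
- Every chain $xA$ is allowed, in each of the three channels, since all its proper insertions lie in $A$.

Adding the allowed classes yields
$$
\boxed{\begin{aligned}
X_{156,234}={}&\frac16\,U_{1abc}\big(\mathcal D^{56}X\big)_{abc,234}\\
&+\frac12\Big(U_{12ab}Z^{56}_{ab,34}+U_{13ab}Z^{56}_{ab,24}+U_{14ab}Z^{56}_{ab,23}\Big).
\end{aligned}} \tag{13}
$$

This proves our first result. **The primitive diagrams and their weights obey the closed system (7), (8), (10), (11), (13), in which every coefficient is positive.** In each equation the terms on the right describe disjoint classes of diagrams.

### B. Graphical Recursion Relations

Let a superscript $(p)$ denote the order. The functions $R,Z,Y$ start at order two. For $F=P$ or $X$, with indices suppressed,
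$$
(\mathcal DF)^{(p)}=2\,\frac{\delta F^{(p)}}{\delta G}+\sum_{q<p}Y^{(p+1-q)}\,\frac{\delta F^{(q)}}{\delta U}\,. \tag{14}
$$
The system then becomes
$$
\begin{aligned}
P^{(p)}&=\tfrac16\,UX^{(p-1)},\\
R^{(p)}&=\delta_{p2}\,(UU+UU)+\tfrac12UZ^{(p-1)}+\tfrac12Z^{(p-1)}U+\tfrac14UZ^{(p-2)}U,\\
Z^{(p)}_{12,34}&=(\mathcal DP)^{(p)}+R^{(p)}_{13,24}+R^{(p)}_{14,23},\\
Y^{(p)}&=Z^{(p)}+R^{(p)},\\
X^{(p+1)}&=\tfrac16\,U(\mathcal DX)^{(p)}+\tfrac12\sum_{\text{3 channels}}UZ^{(p)} .
\end{aligned} \tag{15}
$$
Thus $X$ starts at order three and $P$ at order four. For $p=2,3,\dots$, each line of (15) uses only quantities which are already known, so the solution is unique.

For $p=2$ we find six triangles,
$$
X^{(3)}_{156,234}=\sum_{(i,j,l)}U_{1iab}\,U_{5jac}\,U_{6lbc}\,, \tag{16}
$$
where $(i,j,l)$ runs over the permutations of $(2,3,4)$. Eq. (7) turns them into the tetrahedron with weight one,
$$
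P^{(4)}_{1234}=U_{1abc}\,U_{2ade}\,U_{3bdf}\,U_{4cef}\,. \tag{17}
$$
This is diagram #4.2 in Table V of Ref. [3].

Let $\pi_p,r_p,z_p,y_p,x_p$ be the sums of the weights at order $p$ in $P,R,Z,Y,X$. Diagrams of $P^{(p)}$ have $2p-2$ lines, and those of $X^{(p)}$ have $2p-3$. Hence
$$
\begin{aligned}
\pi_p&=\tfrac16x_{p-1},\qquad r_p=2\delta_{p2}+z_{p-1}+\tfrac14z_{p-2},\qquad y_p=z_p+r_p,\\
z_p&=4(p-1)\pi_p+\sum_{q<p}q\,\pi_q\,y_{p+1-q}+2r_p,\\
x_{p+1}&=\tfrac16\Big[(4p-6)x_p+\sum_{q<p}q\,x_q\,y_{p+1-q}\Big]+\tfrac32z_p .
\end{aligned} \tag{18}
$$
Table I lists the first values, obtained by hand.

| $p$ | $r_p$ | $z_p$ | $x_{p+1}$ | $\pi_{p+2}$ |
|---|---|---|---|---|
| 2 | 2 | 4 | 6 | 1 |
| 3 | 4 | 8 | 18 | 3 |
| 4 | 9 | 30 | 93 | 31/2 |
| 5 | 32 | 136 | 529 | 529/6 |
| 6 | 287/2 | 735 | 6831/2 | 2277/4 |
| 7 | 769 | 4548 | 48843/2 | 16281/4 |

*Table I. Sums of weights. The last column refers to the primitive diagrams with three to eight loops.*

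Positivity also allows exact sampling by the recursive method of Ref. [17]. One selects a term of (15) with probability proportional to its contribution to (18) and draws its factors recursively. The removed line or vertex, and the assignment of its indices, are chosen uniformly. By induction, each primitive diagram appears with probability equal to its weight divided by $\pi_p$. After $O(p^2)$ arithmetic operations for (18), a sample takes $O(p)$ such steps, with no rejection.

### C. Four-Particle Irreducible Vacuum Diagrams

Removing any vertex from a 4PI vacuum diagram of order $p+1\ge5$ leaves a primitive diagram. The functional $\Phi$ of these vacuum diagrams is therefore given by
$$
\Phi^{(p+1)}=\frac1{24(p+1)}\,U_{abcd}\,P^{(p)}_{abcd}\,. \tag{19}
$$

This provides an independent check of Table I. At orders five and six there are only the complete graph and the octahedron, with $120$ and $48$ automorphisms. At order seven there are two diagrams, and at order eight there are five. Their weights add up to
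$$
\frac1{14}+\frac1{48}=\frac{31}{336},\qquad \frac14+\frac1{12}+\frac1{16}+\frac1{16}+\frac1{1152}=\frac{529}{1152}. \tag{20}
$$
All four values equal $\pi_p/[24(p+1)]$.

## IV. Feynman Diagrams of Higher Irreducibility

Call a cycle *short* if it is a self-connection, a double line, or a triangle. For $k\ge6$, a $k$PI vacuum diagram with at least six vertices has no short cycle. The vertices of such a cycle would have $d\le6$, and by (3) the remaining vertices would contain a cycle too.

We show that positive equations can avoid short cycles only by missing almost all diagrams. Subsection A specifies the equations, and Subsection B iterates them. Subsection C derives a contradiction for typical diagrams, and Subsection D shows that almost all $k$PI diagrams are typical.

### A. Positive Closed Systems

A *positive closed system* has finitely many unknown sums of diagrams $F^1,\dots,F^m$, each with a fixed number of legs. Legs may or may not carry a line $G$. We require two properties.

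1. Each $F^i$ equals a finite sum of terms. A term is a positive number times a contraction of finitely many factors $G$, $U$, and $\delta^{a+b}F^j/\delta G^a\delta U^b$ with $a,b\ge0$, whose result consists of Feynman diagrams. The positive number may depend on the orders of the factors.
2. The system is recursive in the order. This means that there are real numbers $s_i$ such that order $q$ of $F^j$ enters order $p$ of $F^i$ only if $q+s_j<p+s_i$.

The final equations of Ref. [3] are of this kind, and so is (5). So is the system of Section III, with $s_Z=1/3$, $s_Y=2/3$, and the other shifts zero.

Since the orders are integers, the differences $p+s_i-q-s_j$ in the second property are at least some $\eta>0$. Let $n$ be the largest number of legs of an unknown, and put $\nu=n+4$.

From now on, $F=F^1$ is a four-point function whose diagrams of large order have no short cycles. Fix $h>0$. We call a four-point diagram *$K$-typical* if its completion has two properties:

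- **(T1)** Every set $S$ of at most half the vertices has $d(S)\ge h|S|$.
- **(T2)** Every set $S$ of at most $K$ vertices has $e(S)\le|S|$.

We will find a $K$ such that $F$ contains no $K$-typical diagram of large order.

### B. Iteration of the Equations

Fix $t\ge0$. In this subsection, "bounded" means bounded in terms of $t$, $h$, and the system. Let $H$ be a diagram of $F$ with property (T1) and of sufficiently large order $p$.

We claim that there are a diagram $B$ of some $F^j$, of order $q$, and an expression
$$
\mathcal N[B]=\text{contraction of factors }G,\ U\ \text{ with the single factor }\ \frac{\delta^{a+b}B}{\delta G^a\,\delta U^b} \tag{21}
$$
with the following properties:

- **(I1)** $H$ occurs in $\mathcal N[B]$.
- **(I2)** For every diagram $B'$ of $F^j$, all diagrams of $\mathcal N[B']$ occur in $F$.
- **(I3)** The numbers $a,b$ and the size of the set $W$ of explicit vertices of $\mathcal N$ are at most a bound $K_t$.
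- **(I4)** $p+s_1\ge q+s_j+t\eta$.

For $t=0$ take $B=H$. Suppose that the claim holds for $t$. The diagram $B$ occurs in a term of the equation for $F^j$, evaluated on diagrams $B_1,\dots,B_r$ of the unknowns. We insert this term into (21), apply the product rule, and fix positions of all derivatives which produce $H$.

The vertices of $B_i$ which are not removed form a set $S_i$ in $H$. Every line or leg leaving $S_i$ passes through a leg of $B_i$ or through an index of a derivative. Hence $d(S_i)$ is bounded. By (T1), either $S_i$ or its complement has bounded size.

The sets $S_i$ are disjoint, their number is bounded, and they cover all but boundedly many vertices. For large $p$, exactly one of them is therefore large, say $S_1$. The diagrams $B_2,\dots,B_r$ have bounded order.

We absorb what remains of these small diagrams into the explicit factors, and let the derivatives on $B_1$ act in all possible ways again. This gives a new expression (21), with $B_1$ in place of $B$, which satisfies (I1) and (I3). Property (I2) persists because all coefficients are positive, so that nothing cancels. Property (I4) for $t+1$ follows from the recursion in the order. This proves the claim.

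Counting vertices in (21) gives $p-q=|W|-b$. By (I4) we can fix $t$, independently of $H$, such that
$$
|W|-b>13\nu . \tag{22}
$$
We put $K=K_t$ and assume that $H$ also has property (T2).

### C. Restrictions from Short Cycles

We call the indices of the derivatives in (21) *slots*. They form $a$ *groups* of two and $b$ groups of four. The legs of $B$ and the four external legs are the *ordinary ends*. There are at most $\nu$ of these. The expression $\mathcal N$ connects slots, ordinary ends, and the half-lines of $W$ in pairs.

The key restriction is this:

**(S)** *Two slots from different groups are never connected to each other, to the same vertex of $W$, or to two vertices of $W$ which are joined in $\mathcal N$.*

Suppose that two slots violate (S). Only boundedly many vertices of $B$ are affected by legs or derivatives, and $H$ has no short cycles. So $B$ has a vertex $x$ with lines to two distinct vertices $y,y'\neq x$.

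Let the first derivative remove the line $xy$ or the vertex $y$, according to its type. By the symmetry of its indices, we can make the given slot lead to $x$. Treat the second derivative in the same way, using $y'$. Since $B$ is large, all other derivatives can act elsewhere.

Both slots now lead to $x$. In the three cases of (S) this creates a self-connection, a double line, or a triangle. By (I2) the resulting diagram of order $p$ occurs in $F$, contrary to our assumption. This proves (S).

We now show that (S) is incompatible with (22). For $w\in W$, let $\ell(w)$ and $o(w)$ count the half-lines of $w$ which are connected to slots and to ordinary ends. By (S), these slots all belong to one group.

A vertex with $\ell(w)=4$ uses up a whole group of four. Removing all such vertices leaves a set $W'$ with
$$
|W'|\ge|W|-b. \tag{23}
$$
The explicit lines inside $W'$ are lines of $H$, so by (T2) there are at most $|W'|$ of them. Counting half-lines gives $\sum_{W'}(\ell+o)\ge2|W'|$, that is,
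$$
\sum_{w\in W'}\big[2-\ell(w)\big]\le\sum_{w\in W'}o(w). \tag{24}
$$

Let $W_0$ be the set of vertices with $\ell=0$. Each contributes $2$ to the left-hand side. We collect the other vertices according to their group.

A group has at most four slots. Its contribution is thus nonnegative, unless it is attached to just one vertex, with $\ell=3$. In that case it contributes $-1$, and by (S) its fourth slot is connected to an ordinary end. Each ordinary end is used only once, so (24) implies
$$
2|W_0|\le\nu . \tag{25}
$$

Finally, consider a connected component $C$ of $W'\setminus W_0$. By (S), all its vertices are attached to the same group, so $|C|\le4$.

Suppose that $C$ is connected neither to $W_0$ nor to an ordinary end. Then all its outgoing half-lines lead to that group, so there are at most four. Without short cycles, however, sets of two, three, and four vertices have at least six, eight, and eight outgoing half-lines. Hence $C$ would be a single vertex with $\ell=4$, and these have been removed.

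There are therefore at most $4|W_0|+\nu\le3\nu$ components, and
$$
|W'|\le\frac\nu2+4\cdot3\nu<13\nu . \tag{26}
$$
This contradicts (22) and (23). Thus $F$ contains no $K$-typical diagram of large order.

### D. Proportion of Missing Diagrams

We use three known facts about a uniformly random simple 4-regular graph on $p+1$ labelled vertices, for $p\to\infty$:

1. For some constant $h>0$, property (T1) holds with probability tending to one [18].
2. For every fixed $K$, property (T2) holds with probability tending to one [19].
3. For every fixed $g$, the probability of having no cycle of length at most $g$ tends to a positive limit [19].

Each such graph, with its last vertex removed, corresponds to $24^{p+1}$ numbered four-point diagrams. So these probabilities are fractions of the total weight of the diagrams with simple completion.

A graph with (T1) and without cycles of length at most $k/h$ is $k$PI, since the smaller side of a cut of at most $k$ lines has at most $k/h$ vertices. The $k$PI diagrams therefore carry a fraction of the weight which is bounded away from zero. The fraction carried by diagrams which are not $K$-typical tends to zero.

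This proves our second result. **Let $k\ge6$, and let a four-point function in a positive closed system contain only $k$PI diagrams at large orders. Then the diagrams which occur in it at order $p$ carry a fraction of the total weight of the $k$PI diagrams which tends to zero as $p\to\infty$.**

The same holds for vacuum diagrams, since their derivative with respect to $U$ can be added as a further unknown.

Together with (5) and Section III, we conclude that **for $k\ge2$ the $k$PI diagrams are generated by a positive closed system if and only if $k\le5$.**

## V. Summary and Outlook

We have extended the cancellation-free closure of Ref. [3] from the one-particle irreducible to the primitive diagrams. The equations (7), (8), (10), (11), (13) generate all of them with their weights, without any test of irreducibility, and (19) gives the corresponding vacuum diagrams. Evaluated on full propagators and full vertices, $P$ is the fully irreducible parquet vertex minus the bare vertex. As a formal series, it is thus determined by equations of the kind asked for in Ref. [12].

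We have also shown that the primitive level is the last one. The obstruction concerns only which diagrams occur, so no adjustment of positive coefficients can remove it.

The obstruction does not apply to equations with subtractions, or to operations which inspect the surroundings of a line before cutting it. It remains open whether these allow a finite closure for every $k$. The positive equations may also serve as a starting point for approximations to the fully irreducible vertex, whose convergence we have not addressed.
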